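\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Projective toric generators of Picard number at most three\\ in the unitary cobordism ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solomadin and Ustinovskiy proved that polynomial generators of the unitary cobordism ring can be chosen among smooth projective toric varieties, and asked how small their moment polytopes can be. We show that in every complex dimension $n$ there is such a generator of Picard number at most three, that is, with at most $n+3$ facets. This bound is sharp. We find the least Picard number for all odd $n$, and show that it equals two for a positive proportion of even $n$. For all $n$ we also determine the least number of vertices up to a factor of six. Depending on the arithmetic of $n+1$, it ranges from linear to quadratic in $n$.
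\end{abstract}

\section{Introduction}

The unitary cobordism ring $\Omega^U_*$ is a polynomial ring over $\Z$ with one generator in each positive even degree. It is an old problem to represent these generators by connected manifolds with a rich and simple geometry. Whether a given manifold will do is decided by one characteristic number.

Throughout the paper dimensions are complex and $N=n+1$. Put $m_n=p$ if $N$ is a power of a prime $p$, and $m_n=1$ otherwise. The \emph{Milnor number} $s_n(X)$ of an $n$-dimensional complex manifold is the sum of the $n$-th powers of its Chern roots, evaluated on $[X]$.

\begin{thm}[Milnor, Novikov, see \cite{St}]\label{thm:mn}
All Milnor numbers in dimension $n$ are divisible by $m_n$. The class $[X]$ can be taken as a polynomial generator of $\Omega^U_*$ if and only if $s_n(X)=\pm m_n$.
\end{thm}

Buchstaber and Ray \cite{BR} found a family of toric varieties generating the ring $\Omega^U_*$, and L\"u and Panov \cite{LP} found one consisting of projective bundles over projective spaces. In both cases the polynomial generators are obtained as linear combinations of members of the family. Connected algebraic generators were constructed by Johnston \cite{Jo}, and quasitoric representatives of cobordism classes in \cite{BPR,So}. More recently, Gruji\'c and Limonchenko \cite{GL} gave a criterion for the toric manifold of a Bier sphere to be a generator.

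By a \emph{toric generator} we mean a smooth projective toric variety $X$ with $s_n(X)=\pm m_n$. Wilfong \cite{Wi} constructed toric generators when $n$ is odd or $N$ is a prime power. Solomadin and Ustinovskiy \cite{SU} settled the remaining dimensions. Both proofs start from a tower of projective bundles and correct its Milnor number by a long sequence of blow-ups, for whose length no bound is given. For instance, the example in \cite{Wi} for $n=24$ uses $1345$ blow-ups. Accordingly, \cite[\S5]{SU} poses the problem of finding toric generators whose moment polytopes have the least number of (a) vertices, (b) facets, (c) faces of all dimensions. Recall that the number of facets is $n$ plus the Picard number, and the number of vertices is the Euler characteristic.

We show that no blow-ups are needed. Like Wilfong, we use three-stage towers over $\C P^1$, but we twist all the line bundles in the top stage, rather than one. The Milnor number is then a linear form in one group of twisting parameters. Its coefficients are the value and the partial derivatives of a symmetric polynomial $F$ in the other group, and we can make their greatest common divisor equal to $m_n$. This gives our main result.

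\begin{thm}\label{thm:main}
For $n\ge3$, every multiple of $m_n$ is the Milnor number of a smooth projective toric variety whose moment polytope is combinatorially equivalent to
\[
\Delta^1\times\Delta^{\lfloor (n-1)/2\rfloor}\times\Delta^{\lceil (n-1)/2\rceil}.
\]
Hence $\Omega^U_*=\Z[[X^1],[X^2],\dots]$ for smooth projective toric varieties $X^n$ of Picard number at most three.
\end{thm}

The number three cannot be lowered. Let $\rho(n)$ be the least Picard number of an $n$-dimensional toric generator. Since $s_n(\C P^n)=N$, we have $\rho(n)=1$ exactly when $N$ is prime.

\begin{thm}\label{thm:facets}
Let $N$ be composite, so that $\rho(n)\in\{2,3\}$.
\begin{itemize}
\item[(a)] If $n$ is odd, then $\rho(n)=2$ when $N$ is a power of two, and $\rho(n)=3$ otherwise.
\item[(b)] If $n$ is a power of two, then $\rho(n)=3$.
\item[(c)] The even $n$ with $\rho(n)=2$ have lower density at least $1-\log2>0.3$ among the even integers.
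\end{itemize}
\end{thm}

For the other even $n$ we do not decide between $2$ and $3$; see Section~\ref{sec:end}.

Let $V(n)$ be the least number of vertices of the moment polytope of an $n$-dimensional toric generator. If $N$ is a prime power, put $Q=1$. Otherwise let $Q$ be the largest divisor of $N$ of the form $p^e$, where $e\ge0$ and $p$ is a prime such that $p-1$ divides $n$.

\begin{thm}\label{thm:vertices}
If $N$ is composite, then
\[
(Q+1)(N-Q)\le V(n)<6\,(Q+1)(N-Q).
\]
The upper bound holds for a toric generator of Picard number at most four.
\end{thm}

Thus $V(n)$ is linear in $n$ for $n\equiv1\pmod4$, whereas $V(n)>2N^2/9$ for $N=3\cdot2^e$, $e\ge1$. The polytope in Theorem~\ref{thm:main} has at most $N^2/2$ vertices. It also has fewer than $3(2^N-1)$ non-empty faces, while every $n$-polytope has at least $2^N-1$. So part (c) of the problem is answered up to a factor of three.

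\section{Towers of projectivisations and their Milnor numbers}

\subsection{Projectivisations of split bundles}

We recall some standard facts, see \cite{BP} and \cite[\S2.1]{SU}. If $x_1,x_2,\dots$ are the classes of the invariant divisors of a smooth projective toric variety $X$, then $s_n(X)=\langle\sum x_j^n,[X]\rangle$.

Let $B$ be a smooth projective toric variety of dimension $d\ge1$, and let $y_1,\dots,y_M\in H^2(B,\Z)$, $M\ge2$. Write $\P(y)=\P(y_1,\dots,y_M)$ for the projectivisation of the sum of line bundles with these first Chern classes. It is a smooth projective toric variety of dimension $n=d+M-1$, so $N=d+M$. Its polytope is combinatorially the product of the polytope of $B$ and $\Delta^{M-1}$. Put $v=c_1(\mathcal O(1))$. The invariant divisors of $\P(y)$ are the preimages of those of $B$, and $M$ further divisors with classes $v+y_j$ and empty common intersection. For $\omega\in H^*(B,\Z)$ one has
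\begin{equation}\label{eq:push}
\langle\omega\, v^{M-1+i},[\P(y)]\rangle=(-1)^i\langle\omega\, h_i(y),[B]\rangle .
\end{equation}
Here $h_i$ is the complete symmetric polynomial. Below $p_i$ is the $i$-th power sum, with $p_0=M$, and $[z^d]$ denotes the coefficient of $z^d$.

Define a symmetric form of degree $d$ in $a=(a_1,\dots,a_M)$ by
\begin{equation}\label{eq:F}
F(a)=F_{d,M}(a)=\sum_{j=1}^M[z^d]\,\frac{(1+a_jz)^n}{\prod_i(1+a_iz)}=\sum_{i=0}^d(-1)^{d-i}\binom ni p_i(a)\,h_{d-i}(a).
\end{equation}

\begin{pr}\label{pr:sn}
One has $s_n(\P(y))=\langle F(y),[B]\rangle$ and
\begin{equation}\label{eq:Fh}
F(a)=\sum_{j=1}^M h_d(a_j-a_1,\dots,a_j-a_M).
\end{equation}
If $2\le d\le M$, then $F=Ap_d+R(p_1,\dots,p_{d-1})$, where $R$ has rational coefficients and $A\ne0$.
\end{pr}

\begin{proof}
Since $n>d$, the divisors coming from $B$ do not contribute to $s_n$. Expanding $\sum_j(v+y_j)^n$ and applying \eqref{eq:push} gives the first claim.

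The $j$-th term of the first sum in \eqref{eq:F} is the coefficient of $v^{-1}$ in the expansion of $(v+a_j)^n/\prod_i(v+a_i)$ at infinity. This coefficient is unchanged by the substitution $v\mapsto v-a_j$, which gives \eqref{eq:Fh}.

Finally, $\sum h_iz^i=\exp(\sum_{i\ge1} p_iz^i/i)$. Hence $p_d$ occurs in the last sum of \eqref{eq:F} only for $i=0$ and $i=d$, and
\[
A=\binom nd+(-1)^d\frac Md=\frac Md\Bigl(\binom n{d-1}+(-1)^d\Bigr)\ne0. \qedhere
\]
\end{proof}

\subsection{Three-stage towers}

Let $w$ be the positive generator of $H^2(\C P^1,\Z)$. For $k\ge2$ and $c\in\Z$ let $B^k_c=\P(-cw,0,\dots,0)$ be the $\C P^{k-1}$-bundle over $\C P^1$, and let $u=c_1(\mathcal O(1))$ on it. Then $w^2=0$, $\langle u^{k-1}w,[B^k_c]\rangle=1$ and $\langle u^k,[B^k_c]\rangle=c$. So for every form $G$ of degree $k$ and integer vectors $a,b$,
\begin{equation}\label{eq:taylor}
\langle G(au+bw),[B^k_c]\rangle=c\,G(a)+\sum_j b_j\,\partial_jG(a).
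\end{equation}
For $d\ge2$ and $a,b\in\Z^M$ let $X(a,b,c)=\P(a_1u+b_1w,\dots,a_Mu+b_Mw)$ over $B^d_c$.

\begin{cor}\label{cor:tower}
The polytope of $X(a,b,c)$ is combinatorially $\Delta^1\times\Delta^{d-1}\times\Delta^{M-1}$, and
\[
s_n(X(a,b,c))=c\,F(a)+\sum_j b_j\,\partial_jF(a).
\]
\end{cor}

The towers of \cite{Wi} correspond to $b=0$ and a vector $a$ with one non-zero entry.

\section{Construction of toric generators of Picard number three}

\subsection{Proof of the main Theorem}

For an integer polynomial $\Theta$, let $I(\Theta)\subset\Z$ be the ideal generated by the values of $\Theta$ and of its first partial derivatives at all integer points. The key lemma is the following.

\begin{lm}\label{lm:key}
Let $n\ge3$, $d=\lfloor N/2\rfloor$ and $M=N-d$. Then $m_n\in I(F_{d,M})$.
\end{lm}

We postpone its proof and first derive the Theorem. For this we must generate $I(F)$ by the values at a single point. The next lemma is a form of Schinzel's theorem on coprime values of polynomials \cite{Sch}, see also \cite{BD}. We include a proof.

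\begin{lm}\label{lm:coprime}
Let the common zero set $Z\subset\C^K$ of $f_1,\dots,f_s\in\Z[t_1,\dots,t_K]$ be empty or of codimension at least two. For $t\in\Z^K$ put $g(t)=\gcd(f_1(t),\dots,f_s(t))$, and let $g$ be the greatest common divisor of all the $g(t)$. Then $g(t)=g$ for some $t\in\Z^K$.
\end{lm}

\begin{proof}
Call $t$ \emph{good} at a prime $\ell$ if $\ord_\ell g(t)=\ord_\ell g$. Such points exist for each $\ell$, and the property depends only on $t$ modulo a power of $\ell$.

An integer point $t^0\notin Z$ is good at all primes outside a finite set. By the Chinese remainder theorem, the points good at all primes of this finite set contain a coset of a sublattice of finite index, so they are Zariski dense. The lines joining $t^0$ to $Z$ sweep out a set of dimension less than $K$. Hence there is an integer point $t^1\ne t^0$ such that the line $t^0+x(t^1-t^0)$ misses $Z$, and at every prime one of $t^0,t^1$ is good.

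The restrictions of the $f_i$ to this line have no common root, so some $\Z[x]$-linear combination of them is a non-zero integer $L$. Every $x\in\Z$ gives a point good at the primes not dividing $L$. For each $\ell\mid L$, require $x$ to be congruent to $0$ or $1$, as appropriate, modulo a high power of $\ell$. The resulting point is good at all primes.
\end{proof}

\begin{lm}\label{lm:sym}
Let $\Theta\in\Z[t_1,\dots,t_K]$ be symmetric of degree $k$, where $2\le k\le K$ and $K\ge3$. Suppose that $p_k$ occurs in its expression through $p_1,\dots,p_k$. Then for some $t\in\Z^K$ the numbers $\Theta(t),\partial_1\Theta(t),\dots,\partial_K\Theta(t)$ generate $I(\Theta)$.
\end{lm}

\begin{proof}
We check that the common zero set $Z$ of $\Theta$ and its derivatives satisfies the assumption of Lemma~\ref{lm:coprime}. We have
\[
\partial_j\Theta=\sum_{i=1}^k i\,\frac{\partial\Theta}{\partial p_i}\,t_j^{i-1},
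\]
and $\partial\Theta/\partial p_k$ is a non-zero constant. Thus all coordinates of a point of $Z$ are roots of one polynomial of degree $k-1<K$, and two of them coincide. If $Z$ had a component of codimension one, it would be a hyperplane $t_i=t_j$. By symmetry $\Theta$ would then be divisible by $\prod_{i<j}(t_i-t_j)^2$, whose degree is $K(K-1)>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d$ and $M$ as in Lemma~\ref{lm:key}. If $n\ge4$, then $M\ge3$, and Lemma~\ref{lm:sym} applies to $F$ by Proposition~\ref{pr:sn}. So there is $a\in\Z^M$ such that $m_n$ is an integer combination of $F(a)$ and the $\partial_jF(a)$. For $n=3$ the same holds with $a=(1,0)$, since $F=2(a_1-a_2)^2$. By Corollary~\ref{cor:tower}, every multiple of $m_n$ equals $s_n(X(a,b,c))$ for suitable $b$ and $c$. In dimensions $1$ and $2$ we take $\C P^1$ and $\C P^2$.
\end{proof}

\begin{ex}
For $n=5$ we have $F=(2a_1-a_2-a_3)(2a_2-a_1-a_3)(2a_3-a_1-a_2)$. At $a=(1,0,0)$ we get $F=2$ and $\partial_3F=-3$. So $X(a,(0,0,1),2)$ has Milnor number $1$.
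\end{ex}

\subsection{Values of $F$ at vectors of zeros and ones}

Let $\varepsilon_\beta=(1,\dots,1,0,\dots,0)$ have $\beta$ ones.

\begin{pr}\label{pr:values}
For all $d\ge1$, $M\ge2$ and $0\le\beta\le M$,
\begin{align}
F(\varepsilon_\beta)&=\beta\binom{n-\beta}d+(M-\beta)\binom{-\beta}d \label{eq:v1}\\
&=-N(d-1)\binom{-\beta}d-\sum_{i=2}^d(d+1-i)\binom Ni\binom{-\beta}{d+1-i}.\label{eq:v2}
\end{align}
If $\beta<M$, then
\begin{equation}\label{eq:v3}
\partial_MF(\varepsilon_\beta)=\sum_{i=1}^{d-1}(d-i)\binom Ni\binom{-\beta}{d-i}.
\end{equation}
\end{pr}

\begin{proof}
Formula \eqref{eq:v1} is immediate from \eqref{eq:F}. Differentiating \eqref{eq:F} gives
\[
\partial_MF(\varepsilon_\beta)=(\beta+d-1)\binom{-\beta}{d-1}-\beta\binom{n-\beta}{d-1}.
\]
We have $\binom{n-\beta}k=\sum_i\binom Ni\binom{-\beta-1}{k-i}$ and $\beta\binom{-\beta-1}j=-(j+1)\binom{-\beta}{j+1}=(\beta+j)\binom{-\beta}j$. Therefore
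\[
\beta\binom{n-\beta}k=(\beta+k)\binom{-\beta}k-\sum_{i=1}^k(k+1-i)\binom Ni\binom{-\beta}{k+1-i}.
\]
The cases $k=d$ and $k=d-1$ give \eqref{eq:v2} and \eqref{eq:v3}.
\end{proof}

\subsection{The greatest common divisor of the values}

\begin{lm}\label{lm:diff}
Let $f(\beta)=\sum_{j=0}^kc_j\binom{-\beta}j$ with $c_j\in\Z$. Then $f(0),\dots,f(k)$ generate the ideal $(c_0,\dots,c_k)$.
\end{lm}

\begin{proof}
The $k$-th finite difference of $f$ is $\pm c_k$. Subtract the top term and use induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key}]
Since $d\le M$, Lemma~\ref{lm:diff} applies to \eqref{eq:v2} and \eqref{eq:v3}. So $I(F)$ contains $N(d-1)$, as well as $(d+1-i)\binom Ni$ and $(d-i)\binom Ni$ for $2\le i\le d$. Hence it contains $\binom Ni$ for $2\le i\le d$. It also contains $N$, because
\[
N=2\binom N2-2N(d-1)\quad\text{if }N=2d,\qquad N=\binom N2-N(d-1)\quad\text{if }N=2d+1.
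\]
By the symmetry of binomial coefficients, $I(F)$ contains $\binom N1,\dots,\binom N{N-1}$. It is classical that their greatest common divisor is $m_n$.
\end{proof}

\section{Toric generators with the least number of facets}

By Kleinschmidt's theorem \cite{Kl}, every smooth projective toric variety of Picard number two is the projectivisation of a bundle $\bigoplus_{j=1}^M\mathcal O(a_j)$ over $\C P^d$, with $d\ge1$ and $M\ge2$. Its Milnor number is $F_{d,M}(a)$. So for composite $N$ we have $\rho(n)=2$ if and only if the equation $F_{d,M}(a)=\pm m_n$ has an integer solution for some splitting $N=d+M$.

\subsection{Obstructions to Picard number two}

\begin{lm}\label{lm:even}
If $d$ is even, $M\ge3$ and $a\in\Z^M$ is not a constant vector, then $F(a)\ge N$.
\end{lm}

\begin{proof}
For even $d$ the form $h_d$ is positive definite \cite{Hu}. Indeed, $d!\,h_d(x)$ is the mean of $(\sum x_iE_i)^d$, where the $E_i$ are independent standard exponential random variables. So all $M$ terms in \eqref{eq:Fh} are positive integers. Either the largest or the smallest coordinate of $a$ differs from at least two other coordinates. The corresponding term is at least $h_d(1,1)=d+1$. Hence $F(a)\ge d+M$.
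\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}(a),(b)]
For even $d$ and $M=2$ we have $F=2(a_1-a_2)^d$. If $N\ge4$ is a power of two, this gives a generator of Picard number two.

In the remaining cases of (a) and (b), $m_n$ is odd and less than $N$. So even $d$ gives no generator, by the last formula and Lemma~\ref{lm:even}; note that $F$ vanishes on constant vectors.

Let $d$ be odd. Modulo $2$, every value of $F$ is one of the $F(\varepsilon_\beta)$, so it suffices to show that all coefficients in \eqref{eq:v2} are even. This is clear for $N(d-1)$. If $N$ is even, then $d+1-i$ is even for even $i$, and $\binom Ni$ is even for odd $i$. If $n$ is a power of two, then $\binom Ni$ is even for $2\le i\le n-1$. Thus $\rho(n)>2$, and Theorem~\ref{thm:main} gives $\rho(n)=3$.
\end{proof}

\subsection{Generators of Picard number two in even dimensions}

\begin{pr}\label{pr:two}
Let $n$ be even. Suppose there is a prime $d\ge5$ such that $M=N-d\ge200\,d^2\log d$ and
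\begin{itemize}
\item[(i)] every prime power dividing $N$ is less than $d$;
\item[(ii)] $\gcd(d+1,N)=1$;
\item[(iii)] for each prime $\ell\mid d-1$, every power of $\ell$ dividing $n(n-1)$ is less than $d$.
\end{itemize}
Then $F_{d,M}(a)=1$ for some $a\in\Z^M$, and so $\rho(n)=2$.
\end{pr}

For example, this applies to $d=23$ and $N=5\cdot7\cdot11\cdot13\cdot17\cdot19$. We first solve the equation locally and then use the circle method. Write $\mathbf p=(p_1,\dots,p_d)$.

\begin{lm}\label{lm:onto}
If $d\ge5$, $M\ge200\,d^2\log d$ and $\ell>2d$ is prime, then $\mathbf p\colon\F_\ell^M\to\F_\ell^d$ is surjective.
\end{lm}

\begin{proof}
Suppose the non-trivial Fourier coefficients of a probability measure on $\F_\ell^d$ have modulus at most $\theta$, and $\ell^d\theta^s\le1$. By Fourier inversion, its $s$-th convolution power has full support.

If $\ell>d^3$, take the distribution of $(x,\dots,x^d)$ for uniform $x\in\F_\ell$. Weil's bound gives $\theta=d/\sqrt\ell\le\ell^{-1/6}$, so $6d$ variables suffice. The other variables are set to zero.

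If $\ell\le d^3$, take the distribution of $j\cdot(x,\dots,x^d)$, with $j$ uniform in $\{0,\dots,8d-1\}$ and independent of $x$. A non-trivial Fourier coefficient is the mean of $e^{2\pi i jf(x)/\ell}$ for a non-constant polynomial $f$ of degree at most $d$. The number of $x$ with $f(x)/\ell$ at distance less than $1/(8d)$ from $\Z$ is at most $d(\ell/(4d)+1)<3\ell/4$. For the other $x$ the mean over $j$ has modulus at most $1/2$. So we can take $\theta=7/8$ and $s=\lceil23\,d\log d\rceil$. This uses at most $8ds\le M$ variables.
\end{proof}

\begin{lm}\label{lm:local}
Under the assumptions of Proposition~\ref{pr:two}, for every prime $\ell$ the equation $F=1$ has a solution in $\Z_\ell^M$ with distinct coordinates.
\end{lm}

\begin{proof}
Units close to $1$ are $d$-th powers in $\Z_\ell$, and $F$ is homogeneous of degree $d$. So any solution can be perturbed and rescaled to one with distinct coordinates. We consider three cases.

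\emph{First case: $\ell\ne d$ and $\ell\not\equiv1\pmod d$.} Every unit of $\Z_\ell$ is a $d$-th power, so we need only a value of $F$ prime to $\ell$. By \eqref{eq:v2} and Lemma~\ref{lm:diff}, it is enough that $\ell$ does not divide $N(d-1)$, or does not divide $(d+1-i)\binom Ni$ for some $2\le i\le d$. We use Lucas' theorem to find $i$. If $\ell\mid N$, then $i=\ell^{\ord_\ell N}$ works by (i) and (ii). Suppose $\ell\mid d-1$ and $N\equiv r\pmod\ell$ with $0<r<\ell$. If $r\ge3$, take $i=3$. If $r\le2$, take $i=1+\ell^{\ord_\ell(N-r)}$, which is at most $d$ by (iii).

\emph{Second case: $\ell=d$.} By \eqref{eq:v1}, $F(\varepsilon_d)\equiv-N\pmod d$, which is non-zero by (i). Euler's identity and symmetry give $\partial_1F(\varepsilon_d)=F(\varepsilon_d)$. Since $\lambda^d\equiv\lambda\pmod d$, at a suitable point $\lambda\varepsilon_d$ we have $F\equiv1$ and $\partial_1F\not\equiv0$. Hensel's lemma applies.

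\emph{Third case: $\ell\equiv1\pmod d$.} Here $\ell>2d$, and $\ell\nmid N$ by (i). It suffices to solve $F\equiv1\pmod\ell$ and rescale. By Lemma~\ref{lm:onto} we may prescribe $p_1,\dots,p_d$ modulo $\ell$. Let $k\in\{d-1,d-2\}$. Put $p_1=1$, $p_k=t$, and the other $p_i$ with $1\le i\le d$ equal to zero. Since $2k>d$, formula \eqref{eq:F} becomes linear in $t$, with slope $-T_k/(k\,(d-k)!)$, where
\[
T_k=M-n(d-k)+(-1)^kk\binom nk .
\]
Using $(d-1)\binom n{d-1}=(M+1)\binom n{d-2}$, we get
\[
(d-2)T_{d-1}+(M+1)T_{d-2}=-nN .
\]
So if $\ell\nmid n$, one of the two slopes is non-zero modulo $\ell$. If $\ell\mid n$, then $T_{d-1}\equiv1-d\not\equiv0$.
\end{proof}

We use the asymptotic formula in the Hilbert--Kamke problem.

\begin{thm}[{see Wooley \cite[Theorem 1.1 and the remark after it]{Wo}}]\label{thm:hk}
Let $d\ge3$ and $M\ge d^2+d$. For large positive integers $\nu_1,\dots,\nu_d$ with $\nu_i\le\nu_1^i$, the number of solutions of $\mathbf p(a)=\nu$ in non-negative integers $a_1,\dots,a_M$ is
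\[
\bigl(\mathfrak J(1,\nu_2/\nu_1^2,\dots,\nu_d/\nu_1^d)\,\mathfrak S(\nu)+o(1)\bigr)\,\nu_1^{M-d(d+1)/2}.
\]
The singular integral $\mathfrak J$ and the singular series $\mathfrak S$ converge absolutely.
\end{thm}

By definition, $\mathfrak J$ and $\mathfrak S$ are the Fourier expansions of the images under $\mathbf p$ of Lebesgue measure on $[0,1]^M$ and of Haar measure on $\widehat\Z^M=\prod_\ell\Z_\ell^M$. By absolute convergence they are the continuous densities of these images, and $\mathfrak S$ is an absolutely convergent product of $\ell$-adic densities. At a point with distinct coordinates $\mathbf p$ is a submersion. So the real or $\ell$-adic density is positive at the image of such a point (an interior one in the real case).

\begin{proof}[Proof of Proposition~\ref{pr:two}]
Let $b\in\widehat\Z^M$ consist of the solutions from Lemma~\ref{lm:local}. Then $F(b)=1$ and $\mathfrak S(\mathbf p(b))>0$. Choose $\xi\in(0,1)^M$ with distinct coordinates placed symmetrically about $1/M$. Then $p_1(\xi)=1$ and $\mathfrak J(\mathbf p(\xi))>0$. Moreover $F(\xi)=0$, since $F$ is symmetric, translation invariant and of odd degree.

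Choose a sequence of integer vectors $(\nu_1,\dots,\nu_{d-1})$ with $\nu_1\to\infty$ such that
\begin{equation}\label{eq:limits}
\nu_i\to p_i(b)\ \text{ in }\widehat\Z,\qquad \nu_i/\nu_1^i\to p_i(\xi)\ \text{ in }\mathbb R
\end{equation}
for all $i<d$. With $A$ and $R$ from Proposition~\ref{pr:sn}, put $\nu_d=(1-R(\nu_1,\dots,\nu_{d-1}))/A$. These rational numbers have a common denominator. Since $F(b)=1$, they are eventually integers and tend to $p_d(b)$ in $\widehat\Z$. Since $F(\xi)=0$ and $R$ is weighted homogeneous of degree $d$, the second limit in \eqref{eq:limits} holds for $i=d$ as well.

By Theorem~\ref{thm:hk} and continuity, the system $\mathbf p(a)=\nu$ eventually has an integer solution. For it $F(a)=1$. Finally, $N$ is composite by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}(c)]
Fix $z\ge3$, let $x\to\infty$ and put $y=\sqrt x/\log x$. Consider the primes $d\in[y,2y]$ that are congruent to $1$ modulo all primes up to $z$. For them $d+1$ has no odd prime factor up to $z$. By the prime number theorem in progressions and the Brun--Titchmarsh inequality, the proportion of these $d$ with $\ell\mid d+1$ is $O(1/\ell)$, uniformly for primes $z<\ell\le\sqrt y$, with an absolute constant. Also $d+1$ has at most two prime factors above $\sqrt y$. By averaging, we can choose $d$ so that the reciprocals of the odd prime factors of $d+1$ have sum $O(1/z)$.

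Now let $n\in[x,2x]$ be even. The size condition of Proposition~\ref{pr:two} holds, and (ii) fails for $O(x/z)$ values of $n$. For all but $o(x)$ values, none of $n-1,n,n+1$ is divisible by a prime power $\ell^e\ge d$ with $e\ge2$. For these $n$ condition (iii) holds, and (i) fails only if $N$ has a prime factor at least $d$. By Mertens' theorem, this happens for at most
\[
\sum_{y\le\ell\le2x+1}\Bigl(\frac x{2\ell}+1\Bigr)=(\log2+o(1))\,\frac x2
\]
values of $n$. It remains to let $z\to\infty$.
\end{proof}

\section{Toric generators with few vertices}

\subsection{The lower bound}

We need special cases of two theorems on a quotient $R=S/J$ of a polynomial ring over an infinite field by a homogeneous ideal, see \cite[\S\S4.2--4.3]{BH}. Suppose that $\dim R_i\le i$ for some $i\ge1$.
\begin{itemize}
\item \emph{Green's restriction theorem.} Multiplication by a general linear form maps $R_j$ onto $R_{j+1}$ for all $j\ge i-1$.
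\item \emph{Gotzmann's persistence theorem.} If $J$ is generated in degrees at most $i$ and $\dim R_{i+1}=\dim R_i$, then $\dim R_j=\dim R_i$ for all $j\ge i$.
\end{itemize}
We use them to pass from a Poincar\'e duality algebra with small Hilbert function to a finite scheme. This device is familiar from commutative algebra, cf.\ \cite{IK}.

\begin{pr}\label{pr:betti}
Let $p$ be a prime with $p-1\mid n$, and let $q=p^{\ord_pN}$ satisfy $1<q<N$. If $X$ is an $n$-dimensional smooth projective toric variety with $b_{2q}(X)\le q$, then $p\mid s_n(X)$.
\end{pr}

\begin{proof}
Write $N=qm$. Then $m>1$, $m\equiv1\pmod{p-1}$ and $p\nmid m$, so $m>p$.

Let $\Bbbk=\overline\F_p$ and $H=H^*(X,\Bbbk)$, graded by half the usual degree. Let $S$ be the symmetric algebra of $H_1$. Call the elements of $H^2(X,\F_p)\subset S_1$ \emph{rational} forms. The classes $x_j$ of the invariant divisors are rational. The ring $H$ is the quotient of $S$ by the products $x_\sigma=\prod_{j\in\sigma}x_j$ over the sets $\sigma$ of divisors with empty intersection \cite{BP}.

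\emph{Step 1: a derivation.} Let $D$ be the $\Bbbk$-linear derivation of $S$ with $Dx=x^{pq}$ for all rational $x$. It sends every $x_\sigma$ to a multiple of itself, so it acts on $H$. We claim that
\begin{equation}\label{eq:wu}
\langle Dy,[X]\rangle=\Bigl\langle y\sum_jx_j^{pq-1},[X]\Bigr\rangle\qquad\text{for }y\in H_{N-pq}.
\end{equation}
The space $H_{N-pq}$ is spanned by the classes $x_\sigma$ of invariant subvarieties $X_\sigma$ of dimension $pq-1$. For $y=x_\sigma$ the difference of the two sides is
\[
\Bigl\langle\sum_{j\notin\sigma}x_j^{pq-1},[X_\sigma]\Bigr\rangle=s_{pq-1}(X_\sigma).
\]
This is divisible by $p$ by Theorem~\ref{thm:mn}.

\emph{Step 2: a finite scheme.} Let $s=\dim H_q\le q$. By Green's theorem, a general $t\in S_1$ maps $H_j$ onto $H_{j+1}$ for $j\ge q-1$. Since $n\ge2q$, Poincar\'e duality shows that $t\colon H_q\to H_{q+1}$ is also injective.

Let $J\subset S$ be generated by the relations $x_\sigma$ of degree at most $q$, and put $R=S/J$. Then $D$ acts on $R$, the ring $R$ maps onto $H$, and $R_j=H_j$ for $j\le q$. So $t$ maps $R_j$ onto $R_{j+1}$ for $j\ge q-1$, and $\dim R_{q+1}=s$. By Gotzmann's theorem, $t\colon R_j\to R_{j+1}$ is bijective for all $j\ge q$. Therefore $R\to R[t^{-1}]$ is an isomorphism in degrees $j\ge q$, and
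\[
R[t^{-1}]=\prod_{z}C_z[t,t^{-1}].
\]
Here $z$ runs over the finite set $\operatorname{Proj}R$, and the $C_z$ are local algebras of total dimension $s\le q$. In particular, the $q$-th power of the maximal ideal of $C_z$ is zero.

The ideal $J$ is generated by products of rational forms. So its zero set is a union of linear subspaces defined over $\F_p$, and every point $z$ is $\F_p$-rational. The derivation $D$ extends to $R[t^{-1}]$. It kills idempotents, hence preserves the factors.

\emph{Step 3: conclusion.} Let $x,x'$ be rational forms not vanishing at $z$. Then $x/x'\in C_z$ is an element of $\F_p^*$ plus a nilpotent, so $(x/x')^q\in\F_p^*$. Since $N-pq=q(m-p)$ and $p-1\mid m-p$, the element $x^{N-pq}$ of $C_z[t,t^{-1}]$ does not depend on the choice of $x$. As $N-pq\ge q$, these elements together define $y\in R_{N-pq}$.

In each factor $y$ is a $p$-th power, so $Dy=0$. Also $y\,x_j^{pq-1}=x_j^n$ in each factor. This holds by definition if $x_j(z)\ne0$, and otherwise both sides vanish because $x_j^q=0$ there. These identities hold in $R_n$, hence in $H_n$. Now \eqref{eq:wu} gives $s_n(X)=0$ in $\Bbbk$.
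\end{proof}

\begin{cor}\label{cor:lower}
If $N$ is composite and $X$ is a toric generator, then $b_{2i}(X)\ge\min(i,n-i,Q)+1$ for $0\le i\le n$. Hence $V(n)\ge(Q+1)(N-Q)$.
\end{cor}

\begin{proof}
We have $b_{2Q}>Q$. For $Q>1$ this follows from Proposition~\ref{pr:betti}, and for $Q=1$ from $X\ne\C P^n$. Suppose $b_{2i}\le\min(i,Q)$ for some $1\le i\le n/2$. Since $Q\le n/2$, Green's theorem gives $b_{2Q}=b_{2(n-Q)}\le b_{2i}\le Q$, a contradiction. The case $i>n/2$ follows by duality. The sum of the bounds is $(Q+1)(N-Q)$.
\end{proof}

\subsection{The upper bound in odd dimensions}

If $N\ge4$ is a power of two, the generator of Picard number two has $2n$ vertices, which equals the lower bound. For the other odd $n$ we blow up one invariant curve in a tower. The use of this blow-up in odd dimensions is due to Wilfong \cite[\S4]{Wi}. Extra twisting lets us dispense with any further blow-ups.

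\begin{pr}\label{pr:odd}
Let $n\ge3$ be odd and $N$ not a power of two. Then there is a toric generator of Picard number four with $2Q(N-Q)+2(n-2)$ vertices.
\end{pr}

\begin{proof}
Here $Q=2^{\ord_2N}$. Put $d=Q$ and $M=N-Q\ge4$. Let $B=\P(c_1w,\dots,c_dw)$ over $\C P^1$, where $\sum c_l=-1$ and $c_1$ is arbitrary. With $u=c_1(\mathcal O(1))$ we have $\langle u^d,[B]\rangle=1$. Let $X=\P(a_1u,\dots,a_Mu)$ over $B$, where $a=(0,1,-d,0,\dots,0)$. Then
\[
s_n(X)=F(a)\equiv F(\varepsilon_1)\equiv\binom{N-2}Q+M-1\equiv1\pmod2
\]
by \eqref{eq:v1} and Lucas' theorem.

Let $C\simeq\C P^1$ be the intersection of the $n-1$ invariant divisors with classes $u+c_lw$ $(l\ge2)$ and $v+a_ju$ $(j\ge2)$. It misses the divisors with $l=1$ and $j=1$, so $u$ and $v$ have degrees $-c_1$ and $0$ on $C$. The normal bundle of $C$ therefore has degree
\[
\delta=\sum_l(c_l-c_1)-c_1\sum_ja_j=-1-c_1 .
\]

Denote the above $n-1$ classes by $x_i$, and let $E$ be the exceptional divisor of the blow-up of $C$. The blow-up replaces each $x_i$ by $x_i-E$ and adds the divisor $E$. By \eqref{eq:push}, the intersection numbers are $(-E)^n=\delta$ and $\sum_i x_i(-E)^{n-1}=-\delta$, and $x_i^2E=0$. Hence the Milnor number changes by
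\[
(-1)^n\delta+(n-1)\delta-n\delta=-2\delta .
\]
A suitable $c_1$ makes it equal to $1$. The polytope of $X$ has $2Q(N-Q)$ vertices, and truncating an edge adds $2(n-2)$.
\end{proof}

\subsection{The upper bound in even dimensions}

\begin{pr}\label{pr:evenv}
Let $n$ be even, $N$ composite, and $k=\max(Q-1,2)$. Then there is a toric generator of Picard number four with $6k(n-1-k)$ vertices.
\end{pr}

\begin{proof}
The top stage will be a $\C P^2$-bundle. Put $x=a_1-a_2$, $y=a_2-a_3$ and $z=a_3-a_1$. The term of \eqref{eq:Fh} with $j=1$ is $-(x^{n-1}+z^{n-1})/y$. Summing cyclically gives
\[
F_{n-2,3}=\frac{x^N+y^N+z^N}{xyz}=y^{n-2}\psi(x/y),\qquad\text{where}\quad\psi(x)=\frac{(1+x)^N-1-x^N}{x(1+x)} .
\]
Let $\psi_i=\psi^{(i)}/i!\in\Z[x]$, and let $g$ be the greatest common divisor of all values of $\psi_0,\dots,\psi_k$ at integers.

We claim that $g\mid m_n$. Since $\psi(0)=N$, any prime $\ell\mid g$ is odd and divides $N$. If $\ell^e\mid g$, then the values $\psi(1),\dots,\psi(\ell-2)$ show that $x^N\equiv x\pmod{\ell^e}$ for $1\le x\le\ell-1$. For $e=2$ this is impossible, as $(\ell-1)^N\equiv-1\pmod{\ell^2}$. So $g$ is squarefree, which proves the claim if $N$ is a prime power. For $e=1$ we get $\ell-1\mid n$. If $N$ is not a prime power, it follows that $q=\ell^{\ord_\ell N}\le Q\le k+1$. But $\psi_{q-1}(0)\equiv N/q\not\equiv0\pmod\ell$. Hence $g=1$ in this case.

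The numerator of $\psi$ has no triple root, because the equations $(1+x)^n=x^n$ and $(1+x)^{n-1}=x^{n-1}$ are incompatible. So Lemma~\ref{lm:coprime} gives $r\in\Z$ with $\gcd(\psi_0(r),\dots,\psi_k(r))=g$. By Lemma~\ref{lm:even}, $\psi_0(r)\ne0$.

Put $K=n-1-k$. Then $K\ge\max(k,3)$, since $n\ge8$ and $Q\le N/3$. Let $B=\P(t_1u+b_1w,\dots,t_Ku+b_Kw)$ over $B^k_c$, and let $v=c_1(\mathcal O(1))$ on $B$. The dimension of $B$ is $n-2$. Let $X=\P((r+1)v+u,\,v,\,0)$ over $B$. By Proposition~\ref{pr:sn}, \eqref{eq:push} and \eqref{eq:taylor},
\[
s_n(X)=\Bigl\langle\sum_i\psi_i(r)\,u^iv^{n-2-i},[B]\Bigr\rangle=c\,\Theta(t)+\sum_jb_j\,\partial_j\Theta(t),
\]
where $\Theta=\sum_{i=0}^k(-1)^{k-i}\psi_i(r)\,h_{k-i}$.

We have $\Theta(\varepsilon_\beta)=\sum_{i=0}^k\psi_i(r)\binom{-\beta}{k-i}$, so $g\in I(\Theta)$ by Lemma~\ref{lm:diff}. The coefficient of $p_k$ in $\Theta$ is $(-1)^k\psi_0(r)/k\ne0$. By Lemma~\ref{lm:sym} we can choose $t,b,c$ with $s_n(X)=m_n$. The polytope of $X$ is combinatorially $\Delta^1\times\Delta^{k-1}\times\Delta^{K-1}\times\Delta^2$.
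\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
The lower bound is Corollary~\ref{cor:lower}. The case where $N$ is a power of two was treated above. In the other cases $Q\le N/3$, and the numbers of vertices in Propositions~\ref{pr:odd} and~\ref{pr:evenv} are less than $6(Q+1)(N-Q)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The least number of facets of a toric generator is now known exactly when $n$ is odd, when $n$ is a power of two, when $N$ is prime, and for a positive proportion of the other even $n$. In the remaining dimensions it is $n+2$ or $n+3$, and we have not determined which. The first of these dimensions is $n=14$.

By Lemma~\ref{lm:even}, the question is whether $F_{d,N-d}$ represents $m_n$ for some odd $d$. If a power $q$ of a prime $p$ divides $N$ and $d<q$, then \eqref{eq:F} gives $F\equiv(-1)^dNh_d\equiv0\pmod p$. So for $N=3q$ with a large prime $q$, one must solve an equation of degree at least $q$ in at most $2q$ variables. This is far outside the range of Theorem~\ref{thm:hk}.

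{\medskip\noindent\bf Problem.} Is $\rho(n)\le2$ for all sufficiently large even $n$ that are not powers of two?

{\medskip\noindent\bf Problem.} Find the best constant in the upper bound of Theorem~\ref{thm:vertices}. Can the right order of magnitude always be reached with Picard number three?

\end{document}
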